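\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{defi}{Definition}[section]
\newtheorem{thm}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lem}[defi]{Lemma}
\newtheorem*{mainthm}{Main Theorem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}

\title[Local homogeneity and harmonic coordinates]{Locally homogeneous
$C^0$-Riemannian manifolds via harmonic coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C30, 58J05, 35B65}
\keywords{Continuous Riemannian metrics, local homogeneity, harmonic coordinates}

\begin{document}

\begin{abstract}
We give a short proof, by averaging in harmonic coordinates, of the theorem of
Lebedeva and Nepechiy that local homogeneity forces a $C^0$-Riemannian manifold
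to be smooth.
\end{abstract}
\maketitle

\section{Introduction}

This note contains a new proof of the following result of Lebedeva and
Nepechiy \cite{LN}.

\begin{mainthm}[Lebedeva--Nepechiy]
Let $g_0$ be a continuous Riemannian metric on a $C^1$-manifold $M$. If the
metric space $(M,d_{g_0})$ is locally homogeneous, then it is isometric to a
smooth Riemannian manifold.
\end{mainthm}

As in \cite{LN}, the local isometries are only assumed to preserve distances,
their domains may be arbitrarily small, and $M$ need not be complete. Once
smoothness is known, real analyticity and the existence of a transitive local
Lie group of isometries are classical; see the introduction of \cite{Ped} for
references.

Smooth locally homogeneous metrics were studied by Singer \cite{Si}, and
globally homogeneous inner metrics by Berestovskii \cite{Be}. Pediconi
\cite{Ped} treated $C^1$-metrics, assuming that a locally compact effective
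local group of isometries acts transitively. The proof in \cite{LN} first
constructs such a local group, by extending small isometries along paths to
balls of a fixed radius. This step rests on the Lipschitz case of the
Hilbert--Smith conjecture \cite{RS} and on Newman's theorem. The local group is
then shown to be a local Lie group by means of the van den Dries--Goldbring
globalization theorem and the Gleason--Yamabe theorem, and a piece of $M$ is
identified with a local quotient of it. Honda and Nepechiy \cite{HN} follow the
same route for RCD spaces. We know of no other proof.

Our argument uses none of these results. No isometry has to be extended, and no
local group or Lie group appears. The tools are textbook estimates for linear
elliptic equations, Haar measure on a compact group, invariance of domain and
basic real analysis. There are two steps.

First we find harmonic coordinates in which the metric is continuous. This
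needs an argument, because solutions of divergence form equations with
continuous coefficients need not be Lipschitz \cite{JMV}. However, a gradient
estimate always holds at almost every point, and homogeneity carries it from
one point to the others.

Then we write the metric $g$, in these coordinates, as an average of pull-backs
$f^*\tau$, where $f$ runs through local isometries and $\tau$ is one tensor
field with \emph{smooth} coefficients. The components of each $f$ are harmonic,
so $f$ has two more derivatives than $g$. Hence the average has one more
derivative than $g$. Since it equals $g$, the metric is smooth.

Several ingredients have earlier sources. The Baire argument in
Lemma~\ref{lem:uniform} is that of \cite[Lemma 3.3]{LN}, and we repeat it. The
idea of spreading information from one point of differentiability by
homogeneity also occurs in \cite{LN}. Harmonic coordinates are a standard means
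of proving regularity of metrics and isometries; see DeTurck--Kazdan \cite{DK}
and Taylor \cite{Ta}. The sum over an orthonormal basis in
Lemma~\ref{lem:gradient} is the Bergman kernel device, which was applied to
eigenfunctions of homogeneous spaces in \cite{Li}. Averaging compactly
supported tensors is the usual way to obtain invariant metrics for proper
actions, compare \cite{Pa}. Our choice of $\tau$ imitates the familiar proof
that continuous finite-dimensional representations of Lie groups are smooth.
Close in spirit to the second step is Huang's theorem \cite[Theorem 1.10]{Hu}
that a compact non-collapsed RCD space is smooth if finitely many
eigenfunctions immerse it isometrically.

Section~\ref{sec:prelim} sets up notation and states the elliptic estimates.
The harmonic chart is built in Section~\ref{sec:chart}.
Section~\ref{sec:smooth} contains the averaging argument and the proof of the
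Main Theorem.

\section{Preliminaries}\label{sec:prelim}

\subsection{\texorpdfstring{$C^0$}{C0}-Riemannian manifolds}

We may treat each component of $M$ separately, and in dimension one it suffices
to parametrize by arc length. So let $M$ be connected and of dimension
$n\ge2$. The distance $d=d_{g_0}$ is the infimum of the lengths of piecewise
$C^1$ curves. It is a length metric, and $B_r(x)$ always denotes an open
$d$-ball. Since $g_0$ is continuous, in any chart we have
\begin{equation}\label{eq:infinitesimal}
\frac{d(x,y)}{|x-y|_{g_0(p)}}\longrightarrow 1
\qquad\text{as } x,y\to p,\ x\ne y .
\end{equation}
Let $\mu$ be the Riemannian volume. For a locally integrable function $e$ put
\[
A_se(x)=\frac1{\mu(B_s(x))}\int_{B_s(x)}e\,d\mu .
\]
Small metric balls are comparable to coordinate balls by
\eqref{eq:infinitesimal}. Hence for almost every $x$ the value $e(x)$ is finite
and $A_se(x)\to e(x)$ as $s\to0$. We call such an $x$ a Lebesgue point of $e$.

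\begin{defi}[Pointed isometries]
We write $I_r(x,y)$ for the set of distance preserving bijections
$B_r(x)\to B_r(y)$ that send $x$ to $y$. Local homogeneity of $M$ means that
for any two points $x,y$ the set $I_r(x,y)$ is non-empty for some $r>0$.
\end{defi}

By a local isometry we mean a homeomorphism between open sets that preserves
distances near each point.

\begin{lem}[Distances and tensors]\label{lem:tensor}
A homeomorphism $f$ between open subsets of $C^0$-Riemannian $n$-manifolds
$(M,g_0)$ and $(M',g')$ is a local isometry if and only if it is locally
bi-Lipschitz and $f^*g'=g_0$ almost everywhere.
\end{lem}

\begin{proof}
By \eqref{eq:infinitesimal}, a local isometry is locally bi-Lipschitz in
charts, and its differential is isometric wherever it exists. By Rademacher's
theorem it exists almost everywhere.

Conversely, fix $p$ and $\varepsilon>0$. On a small convex coordinate
neighbourhood of $p$ we have $\|df\|\le1+\varepsilon$ almost everywhere, with
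respect to the constant scalar products $g_0(p)$ and $g'(f(p))$. By
\eqref{eq:infinitesimal}, $f$ is $(1+2\varepsilon)$-Lipschitz near $p$. So $f$
does not increase the length of curves, and likewise neither does $f^{-1}$.
Since both distances are length metrics, $f$ is a local isometry.
\end{proof}

\subsection{Harmonic functions}

\begin{defi}[Harmonic function]
A function $u\in W^{1,2}_{\loc}$ on an open subset of $M$ is harmonic if
$\int\langle du,d\varphi\rangle\,d\mu=0$ for all $\varphi\in W^{1,2}$ with
compact support in that subset. A map to $\R^n$ is harmonic if its components
are.
\end{defi}

In a chart the equation reads $\partial_i(a^{ij}\partial_ju)=0$, where
$a^{ij}=\sqrt{\det g_0}\;g_0^{ij}$ and repeated indices are summed.
Bi-Lipschitz changes of variables preserve $W^{1,2}$ and obey the chain rule.
Thus Lemma~\ref{lem:tensor} shows that \emph{local isometries preserve the
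volume, scalar products of differentials, and harmonicity}. Testing the
equation with $\chi^2u$, where $\chi\in C^1_c$, gives Caccioppoli's inequality
\begin{equation}\label{eq:caccioppoli}
\int\chi^2|du|^2\,d\mu\le4\int u^2|d\chi|^2\,d\mu .
\end{equation}

We need the following facts from the book of Gilbarg and Trudinger \cite{GT}.

\begin{thm}[Linear elliptic estimates]\label{thm:elliptic}
Let $\Omega'\Subset\Omega$ be Euclidean balls, and let $(a^{ij})$ be
continuous, symmetric and positive definite on $\overline\Omega$. The following
statements hold with constants independent of $u$ and $v$.
\begin{enumerate}
\item[(a)] Every weak solution $u\in W^{1,2}(\Omega)$ of
$\partial_i(a^{ij}\partial_ju)=0$ has a continuous representative, and
$\sup_{\Omega'}|u|\le C\|u\|_{L^2(\Omega)}$.
\item[(b)] For any continuous boundary values, the equation
$a^{ij}\partial_i\partial_jv=0$ has a solution
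$v\in W^{2,2n}_{\loc}(\Omega)\cap C^0(\overline\Omega)$. It satisfies
$\|v\|_{C^{1,1/2}(\Omega')}\le C\sup_\Omega|v|$.
\item[(c)] If moreover $a^{ij}\in C^{k-1,1/2}(\overline\Omega)$ for some
$k\ge1$, then this solution satisfies
$\|v\|_{C^{k+1,1/2}(\Omega')}\le C\sup_\Omega|v|$.
\end{enumerate}
\end{thm}

Part (a) is contained in \cite[Theorem 8.24]{GT}. Part (b) is
\cite[Corollary 9.18 and Theorem 9.11]{GT} together with Morrey's embedding.
For (c), the regularity is \cite[Theorem 9.19]{GT}, and the bound is the
Schauder estimate \cite[Corollary 6.3]{GT} applied to $v$ and its derivatives.
In view of (a), harmonic functions are always taken to be continuous.

\subsection{Isometries of uniform size}

From now on $M$ is locally homogeneous.

\begin{lem}[Uniform radius]\label{lem:uniform}
There are a non-empty open set $U\subset M$ and $R>0$ with the following
properties, for all $x,y\in U$ and $0<r\le R$.
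\begin{enumerate}
\item[(a)] The ball $B_r(x)$ is relatively compact and $I_r(x,y)\ne\emptyset$.
\item[(b)] If $x_k\to x$, $y_k\to y$ and $f_k\in I_r(x_k,y_k)$, then a
subsequence converges locally uniformly on $B_r(x)$ to an element of
$I_r(x,y)$. If $x_k=x$ for all $k$, the convergence is uniform.
\item[(c)] Given $\varepsilon>0$, for every $z$ close enough to $x$ there is
$f\in I_r(x,z)$ that moves each point by less than $\varepsilon$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a relatively compact ball $B_{3\rho}(p)$. For $x,y\in B_\rho(p)$ and
$r\le\rho$, statement (b) follows by applying the Arzel\`a--Ascoli theorem to
$f_k$ and $f_k^{-1}$: the two limits preserve distances and are inverse to each
other. Consequently the sets
\[
\{y\in B_\rho(p): I_{\rho/m}(p,y)\neq\emptyset\},\qquad m=1,2,\dots,
\]
are closed in $B_\rho(p)$. They cover this ball, so by Baire's theorem one of
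them contains a non-empty open set $U$. Put $R=\rho/m$ for this $m$. Composing
and restricting isometries gives (a).

If (c) fails along a sequence $z_k\to x$, pick $f_k\in I_r(x,z_k)$. A
subsequence converges uniformly to some $f\in I_r(x,x)$. Then
$f_k\circ f^{-1}\in I_r(x,z_k)$ converges uniformly to the identity, a
contradiction.
\end{proof}

We fix $U$ and $R$ for the rest of the paper. Note that by (b), each
$I_r(x,x)$ with $x\in U$ and $r\le R$ is a compact group in the topology of
uniform convergence.

\section{Harmonic coordinates}\label{sec:chart}

This section is devoted to the following statement.

\begin{prop}[Harmonic chart]\label{prop:chart}
There are a ball $V\subset U$, a harmonic homeomorphism $\psi$ of $V$ onto a
bounded open subset of $\R^n$, and a continuous Riemannian metric $g$ on
$\psi(V)$ for which $\psi$ is a local isometry.
\end{prop}

In Subsection~\ref{sub:gradient} we bound the Lipschitz constant of a harmonic
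function by its supremum. In Subsection~\ref{sub:construction} this bound
yields both the injectivity of $\psi$ and the continuity of $g$.

\subsection{The gradient estimate}\label{sub:gradient}

\begin{lem}[Harmonic functions are Lipschitz]\label{lem:gradient}
Suppose that $B_{4r}(x)\subset U$ and $4r\le R$. There is a constant $C$ such
that every bounded harmonic function $u$ on $B_{4r}(x)$ is
$(C\sup|u|)$-Lipschitz on $B_r(x)$.
\end{lem}

\begin{proof}
Put $D=B_r(x)$ and let $\cH$ be the space of harmonic functions in $L^2(D)$. By
\eqref{eq:caccioppoli}, $L^2$-convergence of harmonic functions implies
$W^{1,2}_{\loc}$-convergence, so $\cH$ is a Hilbert space. Let $(u_i)$ be an
orthonormal basis. Evaluation at $z\in D$ is a functional on $\cH$ of squared
norm $\sum_iu_i(z)^2$, and this is locally bounded in $z$ by
Theorem~\ref{thm:elliptic}(a). Summing \eqref{eq:caccioppoli} over $i$, we find
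that
\[
e=\sum_i|du_i|^2\in L^1_{\loc}(D).
\]
Expanding $v\in\cH$ in the basis and using the Cauchy--Schwarz inequality gives
$|dv|^2\le e\,\|v\|_{L^2}^2$ almost everywhere. Fix a Lebesgue point $p\in D$
of $e$.

Now let $y\in B_{2r}(x)$ and $f\in I_{2r}(p,y)$. Then $f$ is defined on $D$ and
maps it into $B_{4r}(x)$, so $v=u\circ f|_D$ belongs to $\cH$. For small $s$,
\[
A_s|du|^2(y)=A_s|dv|^2(p)\le\mu(D)\,\sup|u|^2\;A_se(p).
\]
Letting $s\to0$, we get $|du|\le C\sup|u|$ almost everywhere on $B_{2r}(x)$,
with $C^2=\mu(D)e(p)$. As in the proof of Lemma~\ref{lem:tensor}, it follows
that $u$ stretches curves in $B_{2r}(x)$ by a factor of at most $C\sup|u|$.
Almost shortest curves between points of $B_r(x)$ stay in $B_{2r}(x)$, which
proves the lemma.
\end{proof}

\begin{lem}[Comparison of nearby points]\label{lem:nearby}
Let $\psi$ be a harmonic map to $\R^n$ defined near $x\in U$, and let $r>0$ be
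sufficiently small. Given $\varepsilon>0$, for every $y$ close enough to $x$
there is $f\in I_r(x,y)$ such that $\psi\circ f-\psi$ is
$\varepsilon$-Lipschitz on $B_r(x)$.
\end{lem}

\begin{proof}
Let $r\le R/5$ be so small that the closure of $B_{5r}(x)$ lies in $U$ and in
the domain of $\psi$. Then $\psi$ is uniformly continuous on $B_{5r}(x)$. By
Lemma~\ref{lem:uniform}(c), for $y$ close to $x$ we can choose
$f\in I_{4r}(x,y)$ so that $\sup_{B_{4r}(x)}|\psi\circ f-\psi|$ is as small as
we please. The map $\psi\circ f-\psi$ is harmonic, so
Lemma~\ref{lem:gradient} applies to its components.
\end{proof}

\subsection{Construction of the chart}\label{sub:construction}

\begin{proof}[Proof of Proposition~\ref{prop:chart}]
\emph{Step 1: a harmonic map that is regular at one point.} Take coordinates
$x^1,\dots,x^n$ centred at a point of $U$ and a small coordinate ball
$D\subset U$ around $0$. By the Riesz representation theorem there are
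$w^j\in W_0^{1,2}(D)$ such that $\psi^j=x^j+w^j$ is harmonic. Write
$a=(a^{ij})$. Testing with $w^j$ and using $\int_D\nabla w^j\,dx=0$, we obtain
for each $j$
\[
\int_Da\nabla w^j\cdot\nabla w^j\,dx
=\int_D(a(0)-a)\nabla x^j\cdot\nabla w^j\,dx .
\]
So the mean of $|\nabla w^j|^2$ over $D$ is at most
$\lambda^{-2}\sup_D\|a-a(0)\|^2$, where $\lambda>0$ is a lower bound for the
eigenvalues of $a$. If $D$ is small enough, the mean of
$\|d\psi-\mathrm{Id}\|^2$ is therefore less than $1$, and $d\psi$ is invertible
on a set of positive measure.

By Lemma~\ref{lem:gradient}, $\psi$ is locally Lipschitz. Rademacher's theorem
now gives a point $p\in D$ at which $\psi$ is differentiable with invertible
differential. Hence there is $c>0$ such that, for all small $r$,
\[
|\psi(z)-\psi(p)|\ge2c\,d(z,p)\qquad\text{for } z\in B_r(p).
\]

\emph{Step 2: $\psi$ is bi-Lipschitz near $p$.} Fix a small $r$ and apply
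Lemma~\ref{lem:nearby} at $p$ with $\varepsilon=c$. For every $y$ near $p$ we
get $f\in I_r(p,y)$ such that, for all $z\in B_r(p)$,
\[
|\psi(f(z))-\psi(y)|\ge|\psi(z)-\psi(p)|-c\,d(z,p)\ge c\,d(f(z),y).
\]
Here $f(z)$ is an arbitrary point of $B_r(y)$. Thus $\psi$ is bi-Lipschitz on a
small ball $V$ around $p$. The image $\psi(V)$ is bounded, and it is open by
invariance of domain.

\emph{Step 3: the metric is continuous in the new chart.} Since $\psi$ is
bi-Lipschitz on $V$, the Gram matrix $G=(\langle d\psi^i,d\psi^j\rangle)$ is
bounded and uniformly positive definite outside a null set. Fix $x\in V$, a
small $r$ and $\varepsilon\in(0,1)$. For $y$ close to $x$, let $f\in I_r(x,y)$
be given by Lemma~\ref{lem:nearby}. The Gram matrix of $\psi\circ f$ is
$G\circ f$. Hence $|G\circ f-G|\le C\varepsilon$ almost everywhere on $B_r(x)$,
where $C$ depends only on $n$ and the Lipschitz constant of $\psi$. As $f$
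preserves $\mu$,
\[
|A_sG(y)-A_sG(x)|\le C\varepsilon\qquad\text{for all }s\le r .
\]
It follows that $|G(y)-G(y')|\le2C\varepsilon$ for any two Lebesgue points
$y,y'$ of $G$ close to $x$. So the restriction of $G$ to its Lebesgue points
has a limit at every $x\in V$, and $G$ agrees almost everywhere with a
continuous, positive definite matrix function. Using this representative, put
$g=G^{-1}\circ\psi^{-1}$. Then $\psi^*g=g_0$ almost everywhere, and $\psi$ is a
local isometry by Lemma~\ref{lem:tensor}.
\end{proof}

\section{Smoothness of the metric}\label{sec:smooth}

From now on we identify $V$ with $\psi(V)\subset\R^n$. Derivatives, tensor
coefficients and H\"older norms refer to these coordinates, while $d$, $B_r(x)$
and $\mu$ keep their meaning. For an open set $W\subset V$, let $\cF(W)$ be the
family of all distance preserving maps of $W$ onto open subsets of $V$. Our aim
is the following representation of $g$.

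\begin{prop}[The metric is an average]\label{prop:average}
There are a ball $B\subset V$ and a symmetric $2$-tensor field $\tau$ with
coefficients in $C_c^\infty(V)$ such that $g|_B$ is a uniform limit of convex
combinations of the fields $f^*\tau$, $f\in\cF(B)$.
\end{prop}

We estimate the maps $f$ in Subsection~\ref{sub:isometries}, prove the
proposition in Subsection~\ref{sub:average}, and combine the two in
Subsection~\ref{sub:bootstrap}.

\subsection{Regularity of isometries}\label{sub:isometries}

\begin{lem}[Isometries gain two derivatives]\label{lem:gain}
For every open $W\subset V$, the family $\cF(W)$ is bounded in
$C^{1,1/2}_{\loc}(W)$. If $g\in C^{k-1,1/2}_{\loc}(W)$ for some $k\ge1$, then
$\cF(W)$ is bounded in $C^{k+1,1/2}_{\loc}(W)$.
\end{lem}

\begin{proof}
Put $a^{ij}=\sqrt{\det g}\;g^{ij}$. The coordinate functions are harmonic,
which means that $\int a^{ij}\partial_i\varphi\,dx=0$ for each $j$ and all
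compactly supported $\varphi\in W^{1,2}$. For $v\in W^{2,2}_{\loc}$ and
$\eta\in C_c^\infty$, insert $\varphi=\eta\,\partial_jv$ and sum over $j$. This
gives
\begin{equation}\label{eq:nondivergence}
\partial_i(a^{ij}\partial_jv)=a^{ij}\partial_i\partial_jv
\end{equation}
in the sense of distributions.

Let $u$ be a component of some $f\in\cF(W)$. It is harmonic, being the
pull-back of a coordinate function by a local isometry. Since $V$ is bounded,
$\sup|u|$ is bounded independently of $f$. On a Euclidean ball
$\Omega\Subset W$, let $v$ be the solution from Theorem~\ref{thm:elliptic}(b)
with the same boundary values as $u$. By \eqref{eq:nondivergence}, $v$ is
harmonic too. For $\varepsilon>0$ the function $(u-v-\varepsilon)_+$ has
compact support in $\Omega$, and testing the equation for $u-v$ with it shows
that it vanishes. Thus $u\le v$, and in the same way $v\le u$. The required
bounds are now those of Theorem~\ref{thm:elliptic}(b) and (c).
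\end{proof}

In particular, every $f\in\cF(W)$ is $C^1$ and satisfies $f^*g=g$ everywhere.
Moreover, by the Arzel\`a--Ascoli theorem, locally uniform convergence in
$\cF(W)$ implies $C^1_{\loc}$-convergence.

\subsection{Averaging}\label{sub:average}

We average over isometries of radius $4r$, and ask for invariance only under
isometries of radius $5r$. This is why no isometry has to be extended.

\begin{proof}[Proof of Proposition~\ref{prop:average}]
Fix $o\in V$ and $r\le R/5$ with $B_{6r}(o)\subset V$, and put $B=B_r(o)$. Let
$\cS$ be the space of continuous symmetric $2$-tensor fields with compact
support in $B$, with the uniform norm.

\emph{Step 1: the averaging operator.} Let $H$ be the compact group
$I_{4r}(o,o)$, with its Haar probability measure. For $\tau\in\cS$, the field
\[
\bar\tau=\int_Hh^*\tau\,dh
\]
belongs to $\cS$ and is $H$-invariant. For $x\in B_{2r}(o)$, choose
$f\in I_{4r}(x,o)$ and put $\tau_x=f^*\bar\tau$. Two choices of $f$ differ by
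an element of $H$, so $\tau_x$ does not depend on the choice. It is defined on
$B_{4r}(x)\supset B_{2r}(o)$ and vanishes outside $B_r(x)$. Define a tensor
field on $B$ by
\[
P\tau=\frac1{\mu(B_{2r}(o))}\int_{B_{2r}(o)}\tau_x\,d\mu(x).
\]

All the maps $h$ and $f$ above restrict to elements of $\cF(B_{2r}(o))$. By
Lemma~\ref{lem:gain} their derivatives are uniformly bounded on $B$, and
converge uniformly on $B$ when the maps converge. Together with
Lemma~\ref{lem:uniform}(b), this shows that the integrands $h\mapsto h^*\tau$
and $x\mapsto\tau_x$ are bounded and continuous for the uniform norm on $B$.
Hence both integrals exist, $P$ is a bounded linear operator, and $P\tau$ is a
uniform limit of convex combinations of fields $(h\circ f)^*\tau$. It remains
to find a smooth $\tau\in\cS$ with $P\tau=g|_B$.

\emph{Step 2: it suffices to have $(P\tau)(o)=g(o)$.} Let $y\in B$ and
$\phi\in I_{5r}(o,y)$. For $x\in B$, the map $\phi$ restricts to an element of
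$I_{4r}(x,\phi(x))$. So if $f\in I_{4r}(\phi(x),o)$, then
$f\circ\phi\in I_{4r}(x,o)$, and therefore
\[
\phi^*\tau_{\phi(x)}=\tau_x .
\]
Only the points $x\in B$ contribute to $(P\tau)(o)$, and only the points of
$B_r(y)=\phi(B)\subset B_{2r}(o)$ contribute to $(P\tau)(y)$. Since $\phi$
preserves $\mu$, integrating the last identity over $x\in B$ gives
\[
(\phi^*P\tau)(o)=(P\tau)(o).
\]
We also have $(\phi^*g)(o)=g(o)$; in particular $d\phi_o$ is invertible. Thus
$(P\tau)(o)=g(o)$ implies $(P\tau)(y)=g(y)$.

\emph{Step 3: choice of $\tau$.} Consider the bounded linear map
$\Lambda\colon\tau\mapsto(P\tau)(o)$ from $\cS$ to the symmetric $n\times n$
matrices. Let $\chi=(r/2-d(o,\cdot))_+$. The field $\chi g\in\cS$ is
$H$-invariant and satisfies $(\chi g)_x(o)=\chi(x)g(o)$. So $\Lambda(\chi g)$
is a positive multiple of $g(o)$, and $g(o)\in\Lambda(\cS)$.

The fields with smooth coefficients form a dense linear subspace of $\cS$.
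Their image is a dense linear subspace of the finite-dimensional space
$\Lambda(\cS)$, hence all of it. So $\Lambda(\tau)=g(o)$ for some smooth
$\tau\in\cS$.
\end{proof}

\subsection{The bootstrap}\label{sub:bootstrap}

\begin{proof}[Proof of the Main Theorem]
Let $B$ and $\tau$ be as in Proposition~\ref{prop:average}. We show by
induction that $g\in C^{k,1/2}_{\loc}(B)$ for every $k\ge0$. Suppose that
$k=0$, or that the claim holds for $k-1$. By Lemma~\ref{lem:gain}, the family
$\cF(B)$ is bounded in $C^{k+1,1/2}_{\loc}(B)$. Since $\tau$ is smooth with
compact support, the fields
\[
(f^*\tau)_{ij}=(\tau_{lm}\circ f)\,\partial_if^l\,\partial_jf^m,
\qquad f\in\cF(B),
\]
are bounded in $C^{k,1/2}_{\loc}(B)$. Such bounds pass to convex combinations
and, by the Arzel\`a--Ascoli theorem, to uniform limits. Hence
$g\in C^{k,1/2}_{\loc}(B)$. This completes the induction, so $g$ is smooth on
$B$.

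By local homogeneity, every point of $M$ has a neighbourhood that is isometric
to an open subset of $B\subset\R^n$. Take these isometries as charts. Each
transition map belongs to $\cF(W)$ for some open $W\subset B$, so it preserves
$g$ and is smooth by Lemma~\ref{lem:gain}. The charts therefore define a smooth
structure and a smooth Riemannian metric $\hat g$ on $M$. The identity
$(M,d)\to(M,d_{\hat g})$ is a local isometry, so it preserves the length of
curves. Both distances are length metrics, and hence $d=d_{\hat g}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Be} V.~N. Berestovskii, \emph{Homogeneous manifolds with an intrinsic
metric. II}, Sibirsk. Mat. Zh. \textbf{30} (1989), no.~2, 14--28.

\bibitem{DK} D.~M. DeTurck and J.~L. Kazdan, \emph{Some regularity theorems in
Riemannian geometry}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{14} (1981),
249--260.

\bibitem{GT} D.~Gilbarg and N.~S. Trudinger, \emph{Elliptic partial
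differential equations of second order}, 2nd ed., Springer, Berlin, 1983.

\bibitem{HN} S.~Honda and A.~Nepechiy, \emph{Locally homogeneous RCD spaces},
arXiv:2404.02390.

\bibitem{Hu} Z.~Huang, \emph{Isometric immersions of RCD$(K,N)$ spaces via heat
kernels}, arXiv:2205.11768.

\bibitem{JMV} T.~Jin, V.~Maz'ya and J.~Van Schaftingen, \emph{Pathological
solutions to elliptic problems in divergence form with continuous
coefficients}, C. R. Math. Acad. Sci. Paris \textbf{347} (2009), 773--778.

\bibitem{LN} N.~Lebedeva and A.~Nepechiy, \emph{Locally homogeneous
$C^0$-Riemannian manifolds}, Transform. Groups (2023),
doi:10.1007/s00031-023-09811-6; arXiv:2007.11917.

\bibitem{Li} P.~Li, \emph{Eigenvalue estimates on homogeneous manifolds},
Comment. Math. Helv. \textbf{55} (1980), 347--363.

\bibitem{Pa} R.~S. Palais, \emph{On the existence of slices for actions of
non-compact Lie groups}, Ann. of Math. (2) \textbf{73} (1961), 295--323.

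\bibitem{Ped} F.~Pediconi, \emph{A local version of the Myers--Steenrod
theorem}, Bull. Lond. Math. Soc. \textbf{52} (2020); arXiv:1906.02988.

\bibitem{RS} D.~Repov\v{s} and E.~\v{S}\v{c}epin, \emph{A proof of the
Hilbert--Smith conjecture for actions by Lipschitz maps}, Math. Ann.
\textbf{308} (1997), 361--364.

\bibitem{Si} I.~M. Singer, \emph{Infinitesimally homogeneous spaces}, Comm.
Pure Appl. Math. \textbf{13} (1960), 685--697.

\bibitem{Ta} M.~Taylor, \emph{Existence and regularity of isometries}, Trans.
Amer. Math. Soc. \textbf{358} (2006), 2415--2423.

\end{thebibliography}

\end{document}
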